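# Shared randomness decides whether high-dimensional entanglement can be faked

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moreno *et al.* recently showed that measurements of small infidelity $\varepsilon$ let a product state pass the two-basis test of $d$-dimensional entanglement. They asked whether any witness can resist such attacks without losing its power. We first extend the attack to all tests. Once $\varepsilon\ge 2/d$, a linear witness is no stronger than a Bell inequality, and with unlimited shared randomness the same holds for nonlinear witnesses. The constant 2 is optimal. We also find the optimal attack on the two-basis witness in the limit of large $d$. We then construct a nonlinear witness that uses the same two bases. Without shared randomness, it certifies Schmidt number $(1-O(\delta))d$ at error rate $\delta$, whatever the measurement deviations. If the attacker shares $L$ random values with the detectors, the certifiable dimension stays close to $d$ for $L\ll\varepsilon^{-2}$ and falls to order $d/(\varepsilon L)$ for $L\gg\varepsilon^{-2}$.

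---

*Introduction.—* An entanglement witness is derived for ideal measurements, and small errors in their implementation can make a separable state look entangled [1,2]. Moreno *et al.* [3] showed that the effect is drastic in high dimension. They attacked the standard witness based on two mutually unbiased bases (MUBs) [4,5], and obtained its maximal value from a product state with an infidelity of order $1/d$. Numerical searches up to $d=20$ suggested that their attacks are optimal.

Existing remedies are limited. Semidefinite relaxations correct witnesses in low dimension [2,6]. A dimension-independent correction of steering inequalities is known [7], but it assumes mixtures of rank-one projective measurements with a fidelity bound on every outcome, which excludes the attacks considered here. Entanglement can also be detected from a dimension assumption alone if shared randomness is excluded [8–10], with quantitative results mainly for qubits. This leaves three questions. Is the vulnerability specific to one witness? How strong can the attacks be? And, as asked in Ref. [3], can a secure witness keep most of its certification power?

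Here we give an attack that applies to every witness, and we determine its asymptotically sharp threshold. We then construct a secure two-basis witness and find, up to constants, how much shared randomness is needed to defeat any test based on these two bases.

*Entanglement witnesses and $\varepsilon$-invasive attacks.—* Alice and Bob each choose one of $m$ target bases of $\mathbb C^d$. Write $\Pi_{k|x}=|e_{k|x}\rangle\langle e_{k|x}|$ for Alice's target projectors. Following Refs. [2,3], a laboratory POVM $\{E_k\}$ is $\varepsilon$-close to a target $\{\Pi_k\}$ if

$$\frac1d\sum_{k=0}^{d-1}\operatorname{tr}(\Pi_kE_k)\ge1-\varepsilon. \tag{1}$$

This is the average-fidelity model, which we use unless stated otherwise. The worst-case model requires $\operatorname{tr}(\Pi_kE_k)\ge1-\varepsilon$ for every $k$.

An *$(\varepsilon,K,L)$-model* is a correlation

$$p(k,l|x,y)=\sum_{\lambda=1}^{L}q_\lambda\operatorname{tr}\big(A^\lambda_{k|x}\otimes B^\lambda_{l|y}\,\rho_\lambda\big), \tag{2}$$

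where each $\rho_\lambda$ is a state on $\mathbb C^d\otimes\mathbb C^d$ of Schmidt number at most $K$, and each POVM is $\varepsilon$-close to its target. The variable $\lambda$ is classical information shared by the source and the detectors. The main text of Ref. [3] has $L=1$, and its Supplementary Material also uses $L=d$.

If Alice's targets are MUBs and Bob's are their complex conjugates, then for $\varepsilon=0$ [4,5]

$$W_m=\sum_{x=1}^m\sum_kp(k,k|x,x)\le1+\frac{(m-1)K}{d}. \tag{3}$$

*Faking any test.—* A fidelity bound says almost nothing about how a detector acts on a small subspace, so an entire experiment can be hidden there. Let $J:\mathbb C^n\to\mathbb C^d$ be an isometry and $Q=\mathbb 1-JJ^\dagger$. For any $d$-outcome POVM $\{N_k\}$ on $\mathbb C^n$, set

$$E_k=Q\,\Pi_k\,Q+JN_kJ^\dagger. \tag{4}$$

**Theorem 1.** *Fix any $m$ target bases per party and $n\le d$. Every correlation obtained from a state on $\mathbb C^n\otimes\mathbb C^n$ with arbitrary $d$-outcome POVMs is also obtained from an isometric copy of that state with POVMs of average fidelity at least $(1-n/d)^2$. The embedding can be chosen so that the worst-case infidelity is at most $2\big(\sqrt n+\sqrt{\ln(md)}\big)^2/d$.*

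*Consequently, for $\varepsilon\ge2K/d$:*

1. *the maximum of any linear witness over $(\varepsilon,K,1)$-models equals its device-independent maximum over states of Schmidt number at most $K$;*
2. *with $L$ unrestricted, the models (2) produce exactly the correlations that such states produce with uncharacterized measurements.*

All proofs are in the Supplementary Material (SM). It was noted in Ref. [9] that a dimension assumption is useless for detecting entanglement when shared randomness is free. Theorem 1 shows that adding a calibration to accuracy $2/d$ does not change this.

The ideal statistics of any set of MUBs are Bell local: let $\lambda$ list an independent uniform outcome for each basis. At $\varepsilon=2/d$, a separable state therefore reproduces all of these statistics, for any number of bases and including mismatched settings.

*Optimal attacks.—* Theorem 1 shows that the natural scale is $\varepsilon=\kappa/d$. Let $\omega_m$ be the largest value of $W_m$ over $(\varepsilon,1,L)$-models. By linearity, it does not depend on $L$.

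**Theorem 2.** *Fix $m\ge2$ and let $d\to\infty$ along any sequence of sets of $m$ MUBs. Put $\kappa_2=\frac52-\sqrt2\approx1.086$ and $\kappa_m=2-\frac1{m-1}$ for $m\ge3$.*

*(a) Let $\varepsilon=\kappa/d$ with $0<\kappa\le\kappa_2$. Define $\theta\in(0,\pi/4]$ by $\cos\theta=\sqrt{4-\kappa}-1$, and let $\sigma=\sin2\theta$. Then*

$$\omega_2\to\begin{cases}1+\dfrac{\sigma^4}{1-2\sigma^2},&\sigma\le\frac12,\\[2mm] \dfrac{(1+\sigma)^2}{2},&\sigma\ge\frac12.\end{cases} \tag{5}$$

*(b) The least $\varepsilon$ at which a separable state attains $W_m=m$ is $(\kappa_m+o(1))/d$.*

*(c) In the worst-case model with $\varepsilon=\kappa/d$ and $\kappa\le2$, we have $\omega_m\to1+(m-1)(\kappa-\kappa^2/4)^2$.*

The average-fidelity attack of Ref. [3] attains the limit (5), so it is asymptotically optimal among all POVM attacks. Part (b) shows that extra bases raise the threshold by a factor of less than $1.85$. Since $\kappa_m\to2$, it also shows that the constant 2 in Theorem 1 cannot be lowered for $K=1$.

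*A secure witness.—* By Theorem 1, a secure test that is not a Bell test must be nonlinear and must limit $L$. We keep the two MUBs and use one more pair of settings. Define

$$s=\sum_kp(k,k|1,1),\qquad t=\sum_lp(l,l|2,2),\qquad f=\frac1d\sum_{k,l}\sqrt{p(k,l|1,2)}. \tag{6}$$

The standard witness is $W_2=s+t$. The new quantity $f$ measures how uniform the outcomes are when the parties choose different bases. Sums of this type have been used to bound Hilbert-space dimension [11]. Ideally, $s=t=f=1$.

Define $\alpha,\beta,\gamma\in[0,\pi/2]$ by $\cos\alpha=f$, $\cos^2\beta=t$ and $\cos^2\gamma=s$. Let

$$V=\cos\gamma\,\cos(\alpha+\beta+\gamma) \tag{7}$$

if $\alpha+\beta+\gamma<\pi/2$, and $V=0$ otherwise.

**Theorem 3.** *If Alice's two targets are mutually unbiased, every $(\varepsilon,K,L)$-model satisfies*

$$K\ge\frac{V^2\,d}{\min\big\{L,\ (1+2\sqrt{\varepsilon L})^2\big\}}. \tag{8}$$

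*This remains true if Bob's dimension and measurements are arbitrary.*

For $L=1$ the bound is $K\ge V^2d$, whatever the value of $\varepsilon$. No attack on Alice's $d$-dimensional measurements can then produce a false certification.

This bound is tight for every $K$. Take the uniform mixture of the states $K^{-1/2}\sum_{k\in S}|kk\rangle$ over all $K$-element sets $S$, measured in the computational and Fourier bases. It has $s=f=1$ and $t=K/d$, so $V^2=K/d$.

The cost of security is small. Under white noise with $s=t=1-\delta$ and $f=1$, where $\delta<1/2$, the bound for $L=1$ reads

$$K\ge(1-\delta)(1-2\delta)^2d.$$

The unprotected witness (3) gives $(1-2\delta)d$. For $d=61$ and $\delta=1.4\%$, the certified Schmidt numbers are 57 and 60, respectively. More generally, a maximally entangled state with any $\varepsilon$-close measurements has $V^2\ge1-O(\varepsilon)$, uniformly in $d$ (SM IV).

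The attack with $L=d$ in Ref. [3] reproduces the matched-basis statistics, but it correlates the outcomes of different bases and is detected by $f$. In the example above, Eq. (8) still certifies $K\ge11$ for $L=61$ and $\varepsilon=0.7\%$.

*The price of shared randomness.—* The next result locates the point at which all two-basis tests fail.

**Theorem 4.** *Let the targets be two MUBs and their conjugates.*

*(a) There is an absolute constant $C$ such that every $(\varepsilon,K,L)$-model, even with Bob uncharacterized, satisfies*

$$\frac Kd\ge1-C\Big[(\alpha+\beta+\gamma)^2+(\varepsilon^2L)^{1/3}\Big]. \tag{9}$$

*(b) If $K$ divides $d$ and $4d/(\varepsilon L)\le K\le\varepsilon d/2$, some $(\varepsilon,K,L)$-model reproduces the ideal statistics for all four pairs of settings.*

Let $K_*$ be the least Schmidt number of a model that reproduces the ideal statistics. It is the most that any test based on these statistics can certify. For $d$ a power of two and $\varepsilon\ge2/d$, Theorems 3 and 4 give

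$$K_*\ge\big[1-C(\varepsilon^2L)^{1/3}\big]d\quad\text{for all }L,\qquad\quad \frac{d}{6\varepsilon L}\le K_*\le\max\Big\{1,\frac{8d}{\varepsilon L}\Big\}\quad\text{for }L\ge\frac{16}{\varepsilon^2}. \tag{10}$$

The certifiable dimension thus drops from nearly $d$ to at most about $\varepsilon d$ as $L$ crosses the scale $\varepsilon^{-2}$. It reaches 1 when $L$ is of order $d/\varepsilon$. This quantifies, for imprecise measurements in high dimension, the familiar fact that BB84 correlations can be simulated by separable states of larger dimension [12].

*Conclusions.—* Whether high-dimensional entanglement can be certified under $\varepsilon$-invasive attacks depends on the classical information available to the detectors. If it is unlimited and $\varepsilon\ge2/d$, only Bell tests are secure. Such tests exist with size-independent robustness [13], but that construction needs many settings. If the information is well below $2\log_2(1/\varepsilon)$ bits, two bases certify almost the full dimension.

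Several points remain open. Theorem 2 does not settle optimality at finite $d$. The constant in Eq. (9) is large, so Eq. (8) is the bound to use in practice. We have not treated finite statistics, or the third error model of Ref. [3], in which the individual projections need not form a POVM.

---

## Supplementary Material

We write $\|\cdot\|$ for the vector or operator norm and $\|\cdot\|_2$ for the Hilbert–Schmidt norm.

### I. The universal attack: proof of Theorem 1

The operators (4) form a POVM with $J^\dagger E_kJ=N_k$. If both parties use them on the embedded state, the correlation is unchanged. With $X_k=\langle e_k|JJ^\dagger|e_k\rangle$,

$$\operatorname{tr}(\Pi_kE_k)\ge(1-X_k)^2,\qquad\sum_kX_k=n.$$

By convexity, the average fidelity is at least $(1-n/d)^2$, for every $J$ and every basis.

For the worst case, choose $J$ Haar-randomly. The moments of $X_k$ are $\prod_{i<j}\frac{n+i}{d+i}\le d^{-j}\prod_{i<j}(n+i)$. Hence $\mathbb E\,e^{zdX_k}\le(1-z)^{-n}$ for $0\le z<1$. Put $v=\ln(md)$ and $z=\sqrt v/(\sqrt n+\sqrt v)$. Markov's inequality gives

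$$\Pr\big[dX_k\ge(\sqrt n+\sqrt v)^2\big]\le\big(1+\sqrt{v/n}\big)^ne^{-\sqrt{nv}-v}<\frac1{md}.$$

By a union bound, some $J$ avoids this event for all $md$ target vectors of a party. The infidelity of each outcome is at most $2X_k$, which proves the claim.

A state of Schmidt number at most $K$ is a mixture of pure states, each supported on a $K\times K$ subspace. Compress the measurements to these subspaces, apply the above with $n=K$, and let $\lambda$ label the pure states. Conversely, every model (2) is a measurement on $\sum_\lambda q_\lambda\rho_\lambda\otimes|\lambda\lambda\rangle\langle\lambda\lambda|$, which has Schmidt number at most $K$. This proves statement 2. A linear functional is maximized by a single $\lambda$, which proves statement 1. ∎

### II. Optimal attacks: proof of Theorem 2

For a state $\psi$ and a POVM with target $\{e_k\}$, write $r_k=\langle\psi|E_k|\psi\rangle$ and $\delta_k=1-\langle e_k|E_k|e_k\rangle$. Condition (1) reads $\sum_k\delta_k\le\kappa$. Define

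$$h(a,b)=\sin^2a+2(1-\cos b),\qquad a,b\in[0,\pi/2].$$

This function increases in both arguments. Moreover $h(\theta,\theta)=\kappa$ and $h(\frac\pi4,\frac\pi4)=\kappa_2$.

#### A. A family of attacks

Write $\psi=\cos\varphi\,v+\sin\varphi\,u$, with unit vectors $v\propto e_0$ and $u\perp v$. For $a\le b$, the operator

$$Z=\mathbb 1-|v\rangle\langle v|-|u\rangle\langle u|+|u\rangle\big(\cos b\,\langle u|-\sin a\,\langle v|\big)$$

is a contraction with $\Pi_0Z=0$. So $E_k=Z^\dagger\Pi_kZ$ for $k\ne0$, together with $E_0=\mathbb 1-Z^\dagger Z$, is a POVM. Direct evaluation gives

$$\delta_0=\sin^2a,\qquad\delta_k\le2(1-\cos b)\,|\langle e_k|u\rangle|^2\ \ (k\neq0),\qquad r_0=1-(\sin\varphi\cos b-\cos\varphi\sin a)^2.$$

In particular, $\sum_k\delta_k\le h(a,b)$. Bob uses the complex conjugates of Alice's state and POVMs, so $W_m\ge\sum_xr_{0|x}^2$.

For (a), take $\psi\propto\cos\varphi_0\,e_{0|1}+\sin\varphi_0\,e_{0|2}$ with $\varphi_0\in[\theta,\frac\pi2-\theta]$, and $a=b=\theta$. Each basis is then rotated by $\theta$ towards $\psi$. For the computational and Fourier bases, this is the attack of Ref. [3]. In the limit, $W_2$ is at least

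$$w(\varphi_0)=\cos^4(\varphi_0-\theta)+\cos^4\big(\tfrac\pi2-\varphi_0-\theta\big)=1-\tfrac12\sigma^2+\sigma z-\tfrac12(1-2\sigma^2)z^2,$$

where $z=\sin2\varphi_0\in[\sigma,1]$. The maximum is at $z=\sigma/(1-2\sigma^2)$ if $\sigma\le\frac12$, and at $z=1$ otherwise. Its value is (5).

For (b), take $\psi\propto\sum_xe_{0|x}$, so that $\cot^2\varphi\to1/(m-1)$ in each basis. For $m=2$, choose $a=b=\varphi$. For $m\ge3$, choose $\sin a=\cot\varphi$ and $\cos b=\cot^2\varphi$, which satisfy $a\le b$ for large $d$. In both cases $r_0=1$ exactly and $h(a,b)\to\kappa_m$.

For (c), take $\psi=e_{0|1}$ and measure the first basis exactly. In the other bases $|\langle e_k|u\rangle|^2=1/(d-1)$ for $k\neq0$. The choice $a=0$ and $\cos b=1-\kappa(d-1)/(2d)$ gives $\delta_k\le\kappa/d$ and $r_0\to\kappa-\kappa^2/4$.

#### B. Upper bounds

By linearity and $2rr'\le r^2+r'^2$, it suffices to bound $\sum_{x,k}r_{k|x}^2$ for one party in a pure state $\psi$.

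Put $\eta=d^{-1/4}$. Let $T_x$ be the set of $k$ with $r_{k|x}\ge\eta$ or $|\langle e_{k|x}|\psi\rangle|^2\ge\eta$. Then $|T_x|\le2/\eta$, and

$$\sum_kr_{k|x}^2\le R_x^2+\eta,\qquad R_x=\sum_{k\in T_x}r_{k|x}.$$

Let $P_x=\sum_{k\in T_x}\Pi_{k|x}$. Write $\psi=\cos\varphi_x\,v_x+\sin\varphi_x\,u_x$, with unit vectors $v_x$ in the range of $P_x$ and $u_x$ in its kernel. For $x\ne y$, unbiasedness gives $|\langle v_x|v_y\rangle|\le\|P_xP_y\|_2\le2\eta$. Bounding the Gram matrix of the $v_x$ yields

$$\sum_x\cos^2\varphi_x\le1+2(m-1)\eta. \tag{S1}$$

Now fix one basis and drop the index $x$. Let $N=\sum_{k\notin T}E_k$, and define $\sin a=\|\sqrt Nv\|$ and $\cos b=\|\sqrt Nu\|$. If $v$ or $u$ is absent from $\psi$, set the corresponding angle to zero. The triangle inequality gives

$$\sqrt R\le\cos\varphi\cos a+\sin\varphi\sin b,\qquad\sqrt{1-R}\ge\sin\varphi\cos b-\cos\varphi\sin a. \tag{S2}$$

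We bound $a$ and $b$ by the infidelity. First,

$$\sin^2a\le\operatorname{tr}(PN)\le\sum_{k\in T}\delta_k. \tag{S3}$$

Second, consider the isometry $M=\sum_k|k\rangle\otimes\sqrt{E_k}$ and the operator $G=\sum_{k\notin T}|k\rangle\otimes\sqrt{E_k}\,\Pi_k$. For $k\notin T$ we have $\|(M-G)e_k\|^2=\delta_k$. The vector $Gu$ has labels outside $T$, and the part of $Mu$ with such labels has norm $\cos b$. With $g=\|Gu\|$,

$$\sum_{k\notin T}\delta_k\ge\|(M-G)u\|^2\ge1+g^2-2g\cos b,\qquad1\ge g^2=\sum_{k\notin T}|\langle e_k|u\rangle|^2(1-\delta_k)\ge1-\frac{\kappa\eta}{\sin^2\varphi}.$$

Pass to a subsequence along which all the angles and all $R_x$ converge, and use the same symbols for the limits. Then (S2) still holds, $\sum_x\cos^2\varphi_x\le1$, and

$$h(a,b)\le\kappa\quad\text{whenever }\varphi>0. \tag{S4}$$

*Part (a).* We claim that if $\varphi_0\in[\theta,\frac\pi2-\theta]$ and $\varphi\ge\varphi_0$, then $R\le\cos^2(\varphi_0-\theta)$.

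Suppose $a\ge b$. Then (S4) gives $b\le\theta$, and the first inequality in (S2) gives $\sqrt R\le\cos(\varphi-b)\le\cos(\varphi_0-\theta)$.

Suppose $a\le b$. Then (S4) gives $a\le\theta$. With $z=\sin a$, it also gives $\cos b\ge1-\frac\kappa2+\frac{z^2}2$. Hence

$$\sqrt{1-R}\ge\Big(1-\frac\kappa2+\frac{z^2}2\Big)\sin\varphi_0-z\cos\varphi_0.$$

The right side decreases for $z\le\cot\varphi_0$, and $z\le\sin\theta\le\cot\varphi_0$. At $z=\sin\theta$ it equals $\sin(\varphi_0-\theta)$. This proves the claim.

For two bases we have $\varphi_1+\varphi_2\ge\pi/2$. Let $\varphi_0$ be the point of $[\theta,\frac\pi2-\theta]$ nearest to $\varphi_1$. Then $R_1\le\cos^2(\varphi_0-\theta)$ and $R_2\le\cos^2(\frac\pi2-\varphi_0-\theta)$. Each bound follows from the claim, unless its right side equals 1. Thus $R_1^2+R_2^2\le w(\varphi_0)$, which matches the attack.

*Part (b).* For $m=2$, the limit (5) is below 2 when $\kappa<\kappa_2$. For $m\ge3$, suppose that $R_x=1$ for all $x$. Some basis has $\cos^2\varphi\le1/m$, and for it (S2) gives $\cos b\le\sin a/\sqrt{m-1}$. By (S4),

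$$\kappa\ge\sin^2a+2-\frac{2\sin a}{\sqrt{m-1}}\ge2-\frac1{m-1}.$$

*Part (c).* Here $\delta_k\le\kappa/d$, so (S3) gives $a=0$ in the limit. Equations (S2) and (S4) then give $R_x\le1-(1-\kappa/2)^2\sin^2\varphi_x$. The sum of the squares of these bounds is convex and increasing in the variables $\cos^2\varphi_x$, whose sum is at most 1. It is therefore largest when one of them equals 1, which gives the stated value. ∎

### III. The secure witness: proof of Theorem 3

Assume $V>0$, so that $t>0$. Write $A_k,B_k,\Pi_k$ for setting 1 and $A'_l,B'_l,\Pi'_l$ for setting 2. Decompose $q_\lambda\rho_\lambda=\sum_i|\psi_{\lambda i}\rangle\langle\psi_{\lambda i}|$ into unnormalized vectors of Schmidt rank at most $K$. Let $j=(\lambda,i)$. Operators acting on $\psi_j$ are those belonging to its value of $\lambda$.

#### A. Consequence of the Schmidt rank

Define

$$\tau_k^j=\frac{\langle\psi_j|A_k\otimes B_k|\psi_j\rangle}{\langle\psi_j|A_k\otimes\mathbb 1|\psi_j\rangle}\in[0,1],\qquad t_l^j=\langle\psi_j|A'_l\otimes B'_l|\psi_j\rangle,$$

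with $0/0=0$. The number $\tau_k^j$ is the expectation of $B_k$ in Bob's conditional state. That state lies in Bob's support of $\psi_j$, whose projector $S_j$ has rank at most $K$. Hence $\tau_k^j\le\operatorname{tr}(B_kS_j)$ and $\sum_k\tau_k^j\le K$. It follows that

$$y^\lambda_{kl}=\frac1t\sum_i(\tau_k^{\lambda i})^2\,t_l^{\lambda i}\quad\text{satisfies}\quad\sum_{\lambda,k,l}y^\lambda_{kl}\le K. \tag{S5}$$

#### B. A lower bound from the data

In the direct sum over $(k,l,j)$, define three vectors by

$$\xi_{klj}=\big(\sqrt{A_k}\otimes\sqrt{B'_l}\big)\psi_j,\qquad\zeta_{klj}=\frac1{\sqrt t}\big(\sqrt{A_k}\,A'_l\otimes\sqrt{B'_l}\big)\psi_j,\qquad\chi_{klj}=\frac{\xi_{klj}}{d\sqrt{p(k,l|1,2)}}.$$

Set $\chi_{klj}=0$ if the denominator vanishes. Let $\Gamma$ multiply the $(k,l,j)$ component by $\tau_k^j$, so that $0\le\Gamma\le\mathbb 1$. Completeness of the POVMs and $A_l'^2\le A'_l$ give $\|\xi\|=1$, $\|\zeta\|\le1$, $\|\chi\|\le1$, and

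$$\langle\chi|\xi\rangle=\cos\alpha,\qquad\langle\xi|\zeta\rangle=\cos\beta,\qquad\langle\xi|\Gamma|\xi\rangle=\cos^2\gamma.$$

Extend $\zeta$ and $\chi$ to unit vectors along two new orthogonal directions on which $\Gamma$ vanishes. Then enlarge the space so that $\Gamma$ is the compression of a projector $P$. Neither step changes the overlaps above or $\langle\chi|\Gamma|\zeta\rangle$.

Let $U=2P-\mathbb 1$, a reflection. In the metric $\angle(\cdot,\cdot)=\arccos\operatorname{Re}\langle\cdot|\cdot\rangle$ we have $\angle(\xi,U\xi)=2\gamma$. The triangle inequality gives

$$\angle(\chi,\zeta)\le\alpha+\beta,\qquad\angle(\chi,U\zeta)\le\alpha+2\gamma+\beta<\pi.$$

Since $P=(\mathbb 1+U)/2$,

$$\operatorname{Re}\langle\chi|\Gamma|\zeta\rangle\ge\tfrac12\big[\cos(\alpha+\beta)+\cos(\alpha+\beta+2\gamma)\big]=V. \tag{S6}$$

#### C. An upper bound from the measurements

Let $w^\lambda_{kl}=\|\sqrt{A^\lambda_k}\sqrt{A'^\lambda_l}\|$. Factoring $A'_l=\sqrt{A'_l}\sqrt{A'_l}$ shows that $\|\zeta_{klj}\|^2\le(w^\lambda_{kl})^2\,t^j_l/t$. Also $\sum_j\|\chi_{klj}\|^2\le d^{-2}$. Applying Cauchy–Schwarz for each pair $(k,l)$ in (S6) gives

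$$V\le\frac1d\sum_{k,l}\Big(\sum_\lambda(w^\lambda_{kl})^2\,y^\lambda_{kl}\Big)^{1/2}. \tag{S7}$$

For each $\lambda$ we have $\sum_{k,l}(w^\lambda_{kl})^2\le\sum_{k,l}\operatorname{tr}(A_kA'_l)=d$. By Cauchy–Schwarz and (S5),

$$V\le\frac1d\sum_{\lambda,k,l}w^\lambda_{kl}\sqrt{y^\lambda_{kl}}\le\sqrt{\frac{LK}d}.$$

This is the first bound in (8).

For the second bound, write

$$\sqrt{A_k}\sqrt{A'_l}=\sqrt{A_k}\,\Pi_k\Pi'_l\sqrt{A'_l}+\sqrt{A_k}\,(\mathbb 1-\Pi_k)\sqrt{A'_l}+\sqrt{A_k}\,\Pi_k(\mathbb 1-\Pi'_l)\sqrt{A'_l}.$$

The first term has norm at most $\|\Pi_k\Pi'_l\|=d^{-1/2}$. The squared Hilbert–Schmidt norms of the second term, summed over $k$ and $l$, equal

$$\sum_k\operatorname{tr}[A_k(\mathbb 1-\Pi_k)]=d-\sum_k\operatorname{tr}(\Pi_kA_k)\le\varepsilon d.$$

The third term obeys the same bound, because $\sum_k\Pi_kA_k\Pi_k\le\mathbb 1$. Hence $w^\lambda_{kl}\le d^{-1/2}+\Delta^\lambda_{kl}$, with $\Delta^\lambda_{kl}\ge0$ and $\sum_{k,l}(\Delta^\lambda_{kl})^2\le4\varepsilon d$.

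Insert this in (S7), and use Minkowski's inequality, Cauchy–Schwarz and (S5):

$$V\le\frac1{d^{3/2}}\sum_{k,l}\Big(\sum_\lambda y^\lambda_{kl}\Big)^{1/2}+\frac1d\sum_{\lambda,k,l}\Delta^\lambda_{kl}\sqrt{y^\lambda_{kl}}\le\sqrt{\frac Kd}\,\big(1+2\sqrt{\varepsilon L}\big).$$

No property of Bob's dimension or calibration was used. ∎

### IV. The threshold in shared randomness: proof of Theorem 4

#### A. Security below the threshold

We show that nearly ideal data leave the state little weight where Alice's measurements deviate. The case $\varepsilon=0$ follows from Theorem 3, so let $\varepsilon>0$.

Dilate Bob's POVMs to projective measurements, which preserves the Schmidt number. Let $\Psi$ purify $\sum_\lambda q_\lambda\rho_\lambda\otimes|\lambda\rangle\langle\lambda|$. All operators and sets below are controlled on $\lambda$.

Fix either of Alice's settings, with POVM $\{E_k\}$ and target $\{\Pi_k\}$. Define

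$$M=\sum_k|k\rangle\otimes\sqrt{E_k},\qquad M_0=\sum_k|k\rangle\otimes\Pi_k,\qquad D=\tfrac14(M-M_0)^\dagger(M-M_0).$$

Both $M$ and $M_0$ are isometries, so $0\le D\le\mathbb 1$. Since $\sqrt{E_k}\ge E_k$, we have for each $\lambda$

$$\operatorname{tr}D=\tfrac12\Big(d-\sum_k\operatorname{tr}\big(\Pi_k\sqrt{E_k}\big)\Big)\le\frac{\varepsilon d}2. \tag{S8}$$

For $z>0$, let $I=\{k:\operatorname{tr}(DA_k)>z\}$ and $J=\{l:\operatorname{tr}(DA'_l)>z\}$. Each set has at most $\varepsilon d/(2z)$ elements. Write $A_I=\sum_{k\in I}A_k$, and similarly for the other POVMs and sets.

Bob's projectors are orthogonal and commute with $D$, so $\|\sqrt DB_{I^c}\Psi\|^2=\sum_{k\notin I}\|\sqrt DB_k\Psi\|^2$. Split $B_k=A_kB_k+(\mathbb 1-A_k)B_k$. For $k\notin I$ we have $\|\sqrt DA_k\|^2\le\operatorname{tr}(DA_k)\le z$. Also $\sum_k\|(\mathbb 1-A_k)B_k\Psi\|^2\le1-s\le\gamma^2$. The same argument applies to setting 2. Therefore

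$$\|\sqrt DB_{I^c}\Psi\|\le\sqrt z+\gamma,\qquad\|\sqrt DB'_{J^c}\Psi\|\le\sqrt z+\beta. \tag{S9}$$

Next,

$$\|(B_I-A_I)\Psi\|^2\le\langle\Psi|A_{I^c}B_I+A_IB_{I^c}|\Psi\rangle\le1-s\le\gamma^2. \tag{S10}$$

Let $\Omega=\bigcup_\lambda I_\lambda\times J_\lambda$, so that $|\Omega|\le L(\varepsilon d/2z)^2$. The vector with entries $\sqrt{p(k,l|1,2)}$ is at Euclidean distance $2\sin(\alpha/2)\le\alpha$ from the constant vector with entries $1/d$. Hence

$$\|A_IB'_J\Psi\|\le\sqrt{p(\Omega|1,2)}\le\frac{\varepsilon\sqrt L}{2z}+\alpha. \tag{S11}$$

Now apply $\sqrt D$ to the identity

$$\Psi=B'_{J^c}\Psi+B'_JB_{I^c}\Psi+B'_J(B_I-A_I)\Psi+A_IB'_J\Psi.$$

Using (S9)–(S11) with $z=(\varepsilon\sqrt L/2)^{2/3}$ gives

$$\|\sqrt D\,\Psi\|\le3\big(\varepsilon\sqrt L/2\big)^{1/3}+\alpha+\beta+2\gamma=:\vartheta.$$

For either setting, $\|M\Psi-M_0\Psi\|\le2\vartheta$, so these unit vectors make an angle of at most $\pi\vartheta$.

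Each of $\alpha,\beta,\gamma$ is the Bhattacharyya angle $\arccos\sum_i\sqrt{p_ip'_i}$ between an observed distribution and a fixed one. For $\beta$ and $\gamma$, the outcomes are "equal" and "different". This angle is a metric, and between the outcome distributions of two unit vectors it is at most the angle between the vectors. Replacing Alice's POVMs by their targets therefore changes each of $\alpha,\beta,\gamma$ by at most $\pi\vartheta$.

Apply Theorem 3 with $\varepsilon=0$ to the modified experiment. Since always $V^2\ge1-2(\alpha+\beta+\gamma)^2$, we obtain

$$\frac Kd\ge1-2(\alpha+\beta+\gamma+3\pi\vartheta)^2,$$

which implies (9). ∎

Equation (S8) also bounds the performance of honest devices. On a maximally entangled state, each party's isometry moves the state by at most $\sqrt{2\varepsilon}$ from its ideal image. Hence $\alpha,\beta,\gamma\le\pi\sqrt{2\varepsilon}$ and $V^2\ge1-O(\varepsilon)$.

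#### B. Attack above the threshold

Write each outcome as a pair in $[d/K]\times[K]$, and consider the following strategy. The parties share a uniformly random label $(k_1,l_1)\in[d/K]^2$ and a maximally entangled state of dimension $K$.

- For setting 1, each party outputs $k_1$ together with the result of a computational-basis measurement.
- For setting 2, each party outputs $l_1$ together with the result of a Fourier-basis measurement, conjugated for Bob.

Equal settings give equal uniform outcomes, and different settings give independent uniform outcomes. These are the ideal statistics.

Let $r=\lfloor\varepsilon d/(2K)\rfloor$. Since $K\le\varepsilon d/2$, we have $r\ge\max\{1,\varepsilon d/(4K)\}$. Since $K\ge4d/(\varepsilon L)$, it follows that $rL\ge(d/K)^2$. The labels can therefore be split into at most $L$ groups of size at most $r$.

Let $\lambda$ name the group, with probability proportional to its size. Store the position of the label within its group in a classical register of dimension $r$ on each side. For each $\lambda$, the resulting state has Schmidt number $K$ and local dimension $n=rK\le\varepsilon d/2$. Theorem 1 embeds it in $\mathbb C^d\otimes\mathbb C^d$ with infidelity at most $2n/d\le\varepsilon$. ∎

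Finally, we derive (10). Its first part is (9) with $\alpha=\beta=\gamma=0$. If $L\ge16/\varepsilon^2$, then $\varepsilon L\ge16$, so $(1+2\sqrt{\varepsilon L})^2\le6\varepsilon L$ and Theorem 3 gives the lower bound. For the upper bound, let $K$ be the least power of two that is at least $\max\{1,4d/(\varepsilon L)\}$. Then $K\le\max\{1,8d/(\varepsilon L)\}\le\varepsilon d/2$, so Theorem 4(b) applies.
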